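# All Jeandel–Rao tilings: classification and unique ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labbé showed that a proper minimal subshift of the Jeandel–Rao Wang shift is the coding of a $\mathbb Z^2$-rotation of a torus. We determine all the remaining tilings. Each is glued from two halves of such codings along a single horizontal line, and we parametrize them bijectively. It follows that the whole Jeandel–Rao shift is uniquely ergodic, as Labbé conjectured, and that its maximal equicontinuous factor is a circle. We obtain the corresponding results for the four-colour version of the tiles. No computer calculation is used.

## 1. Introduction

The eleven Jeandel–Rao tiles are listed below, in the form $\text{left}\to\text{right},\ \text{bottom}|\text{top}$.

$$
\begin{array}{llll}
t_0: 2\to2,\ 1|4 & t_1: 2\to2,\ 0|2 & t_2: 3\to1,\ 1|1 & t_3: 3\to1,\ 2|2\\
t_4: 3\to3,\ 3|1 & t_5: 3\to0,\ 1|1 & t_6: 0\to0,\ 1|0 & t_7: 0\to3,\ 2|1\\
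t_8: 1\to0,\ 2|2 & t_9: 1\to1,\ 4|2 & t_{10}: 1\to3,\ 2|3
\end{array}
$$

Let $\Omega$ be the set of tilings of $\mathbb Z^2$ by these tiles with matching colours. Let $\Omega'\supset\Omega$ be the set of tilings when the colours $4$ and $0$ are identified. This is the four-colour version in [JR]. *Row* $k$ of a tiling consists of the tiles at the positions $(m,k)$, and *line* $k$ is the word of bottom colours of row $k$.

### Previous results

Put $\varphi=(1+\sqrt5)/2$ and $\mathbb T=\mathbb R^2/\langle(\varphi,0),(1,\varphi+3)\rangle_{\mathbb Z}$. The group $\mathbb Z^2$ acts on $\mathbb T$ by translation. Labbé [L1] defined a partition of $\mathbb T$ into open polygonal sets $P_0,\dots,P_{10}$. If the orbit of $z\in\mathbb T$ avoids their boundaries, the *coding* of $z$ has the tile $t_i$ at $\mathbf n$ when $z+\mathbf n\in P_i$. Let $X$ be the closure of the set of codings.

**Theorem A** ([L1, Theorem 1]). *The set $X$ is a proper minimal aperiodic subshift of $\Omega$. The map sending the coding of $z$ to $z$ extends to the maximal equicontinuous factor $f:X\to\mathbb T$, whose fibres have $1$, $2$ or $8$ points. The system $X$ is uniquely ergodic and is measurably isomorphic to $\mathbb T$ with Haar measure.*

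Labbé also showed that $X$ is substitutive and of finite type [L2, L3]. Labbé, Mann and McLoud-Mann [LMM] found its nonexpansive directions.

Much less was known about $\Omega$ itself. Jeandel and Rao [JR] proved that $\Omega$ and $\Omega'$ are aperiodic, and that tilings in $\Omega$ split into strips whose heights $4$ and $5$ follow the Fibonacci language. Labbé [L2] produced tilings outside $X$ by sliding a half-plane along a horizontal fault line. He conjectured that $\Omega\setminus X$ is null for every invariant probability measure [L2, Conjecture 2], or equivalently that $\Omega$ is uniquely ergodic [L3, Conjecture 1.7]. To my knowledge this has remained open.

### New results

The edges of the partition are horizontal, vertical, or of slope $\varphi$ or $\varphi^2$. For $z\in\mathbb T$ and a vector $v$ in none of these directions, let $c(z,v)$ be the tiling with $t_i$ at $\mathbf n$ when $z+\mathbf n+\delta v\in P_i$ for all small $\delta>0$.

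Let $\Sigma$ be $(\mathbb R/\varphi\mathbb Z)\times\{\pm1\}$, with $(s,+1)$ and $(s,-1)$ identified when $s\notin\mathbb Z[\varphi]$. For $\xi=(s,\varepsilon)\in\Sigma$ put
$$c_\xi^{\pm}=c\big((s,0),(\varepsilon,\pm1)\big).$$
Lemma 11 shows that this is well defined. For $\xi,\xi'\in\Sigma$, $i\in\{0,6\}$ and $j\in\{1,9\}$, define a configuration $G_0(\xi,\xi';i,j)$ as follows:

- its rows $<0$ are those of $c_\xi^+$;
- row $0$ is constantly $t_i$ and row $1$ is constantly $t_j$;
- its rows $\ge2$ are those of $c_{\xi'}^+$.

Let $G_k(\xi,\xi';i,j)$ be its translate by $k\in\mathbb Z$ rows upward.

**Theorem 1 (classification).** *The configurations $G_k(\xi,\xi';i,j)$ are pairwise distinct.*

*(a) $\Omega\setminus X$ consists exactly of those with $(i,j)\in\{(0,9),(6,1)\}$ and $\xi\neq\xi'$.*

*(b) $\Omega'\setminus\Omega$ consists exactly of those with $(i,j)\in\{(0,1),(6,9)\}$.*

In particular, every tiling without a line of constant colour $1$ belongs to $X$.

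**Theorem 2.** *Let $Y$ be $\Omega$ or $\Omega'$.*

*(a) $X$ is the only minimal subshift of $Y$. The system $Y$ is uniquely ergodic and is measurably isomorphic to the rotation on $\mathbb T$. In every tiling, each finite pattern $(t_{w_{\mathbf n}})_{\mathbf n}$ has uniform frequency equal to the Haar measure of $\bigcap_{\mathbf n}(P_{w_{\mathbf n}}-\mathbf n)$.*

*(b) The maximal equicontinuous factor of $Y$ is the circle $\mathbb R/(\varphi+3)\mathbb Z$, on which $(n_1,n_2)$ acts by adding $n_2$. In particular, $f$ has no continuous equivariant extension to $Y$.*

### Method and credit

Jeandel and Rao proved aperiodicity using the strips of heights $4$ and $5$ and a recursion $T_{n+3}=T_{n+1}\circ T_n\circ T_{n+1}$ for transducers with transitions of Fibonacci length. Sections 2 and 3 rederive that recursion, including its spurious transition $\omega$. We do this by hand, in coordinates in which it becomes a rule for assembling rectangles. Section 4 uses this rule to show that every finite pattern of a tiling, unless it crosses one exceptional line, occurs in all tilings. Section 5 identifies the exceptional tilings. The interchange of the bands $(t_0,t_9)$ and $(t_6,t_1)$ used there appears in [LMM].

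The only results on the tiles that we assume are Theorem A and the shape of Labbé's partition.

## 2. Strips

In Sections 2–4, a tiling means an element of $\Omega$. We view a row as a bi-infinite path whose states are the colours of the vertical edges. A row uses either only $t_0,t_1$ (an *S-row*) or only $t_2,\dots,t_{10}$ (an *N-row*). The bottom of an N-row contains neither $0$ nor $13$, and its top contains no $4$.

**(R1)** An N-row above an S-row has bottom colours in $\{2,4\}$. So it is a concatenation of $t_9$, $t_{10}t_3$ and $t_8t_7t_3$. The two rows together are a concatenation of
$$1|2,\qquad 00|32,\qquad 000|212.$$
In particular, the bottom of the S-row avoids $101$.

**(R2)** An N-row below an S-row has top colours in $\{0,1\}$. It cannot visit state $1$, so it uses only $t_4,t_5,t_6,t_7$. Its bottom word $v$ therefore avoids $22$ and $32$. The tile at position $m$ is determined by $v_{m-1}v_m$, and its top is $0$ exactly when $v_{m-1}v_m=11$. In particular, the top word avoids $010$.

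**(R3)** An N-row between two N-rows contains none of $t_6$, $t_9$, $t_2t_{10}$. Cutting it at state $3$, we see that it is a concatenation of the loops
$$3|1,\qquad 12|11,\qquad 122|121,\qquad 222|221,\qquad 22|23.$$
In particular, its bottom avoids $11$ and $323$.

**Lemma 3.** *No tiling has five consecutive N-rows. Any two S-rows are separated by at least three N-rows.*

*Proof.* Suppose there are five consecutive N-rows. By (R3), the tops of the second and third avoid $11$. So in these two rows $12|11$ does not occur, and every $3|1$ or $122|121$ is preceded by $22|23$. Both rows are thus concatenations of
$$222|221,\qquad 22|23,\qquad 223|231,\qquad 22122|23121.$$
The line between them is a concatenation of these bottom words, so it has no isolated $2$. It is also a concatenation of these top words, so it must be $\cdots221221\cdots$. But in a concatenation of the bottom words, any two $1$s are separated by at least four letters. This is a contradiction.

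Two S-rows cannot be adjacent. The top line in (R1) contains $2$, which excludes the sequence of rows S, N, S. That line also contains $22$ or $32$, which by (R2) excludes S, N, N, S. ∎

Thus every tiling splits into *strips* of height $4$ or $5$, each consisting of an S-row and the N-rows above it.

**Lemma 4.** *Every strip is a concatenation of the following blocks.*

$$
\begin{array}{c|c|c}
 & \text{height }5 & \text{height }4\\ \hline
d & 100\,|\,000 & 00011\,|\,11111\\
D & 00011\,|\,00000 & 00011100\,|\,11111111\\
u & 111\,|\,110 & 00000\,|\,11001\\
U & 11111\,|\,00111 & 00000000\,|\,11110001\\
\omega & & 0000001100\,|\,1111001111
\end{array}
$$

*In height $5$, the top word of a block is displaced one unit to the left of its bottom word. Each block carries a patch of tiles depending only on its letter and height, and these patches partition the strip. Two strips of height $4$ are never adjacent.*

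*Proof.* The third row of a strip is as in (R3), and it reads the words $2$, $32$, $212$ of (R1). It reads $2$ by $t_7$, $t_3$, $t_8$ or $t_{10}$. It reads $32$ by $t_4t_3$. It reads $212$ by $t_7$ or $t_{10}$, followed by $t_5t_7$ or $t_2t_8$. So the first three rows form a path with the following transitions, where the states are those of the third row:

$$
\begin{array}{lll}
e_1:0\to3,\ 1|1 & e_2:3\to1,\ 1|2 & e_3:1\to0,\ 1|2\\
e_4:1\to3,\ 1|3 & e_5:3\to1,\ 00|12 & e_6:0\to3,\ 000|111\\
e_7:0\to0,\ 000|112 & e_8:1\to3,\ 000|311 & e_9:1\to0,\ 000|312.
\end{array}
$$

Let $v$ be the top word of the third row. Every transition into state $0$ or $1$ has a top word ending in $2$.

*Height 4.* By (R2), $v$ avoids $22$ and $32$. It also has no maximal run of exactly two $1$s, because the top of the strip avoids $101$. This excludes $e_3$, $e_7$, $e_4e_2$, $e_8e_2$ and $e_1e_5$. The path is therefore a concatenation of the following loops at state $1$. The last column comes from (R2).

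$$
\begin{array}{l|l|l|l}
\text{loop}&\text{bottom}&v&\text{top of strip}\\ \hline
e_4e_5&100&312&111\\
e_8e_5&00000&31112&11001\\
e_9e_1e_2&00011&31212&11111\\
e_9e_6e_2&0000001&3121112&1111001\\
e_9e_6e_5&00000000&31211112&11110001
\end{array}
$$

The bottom of the strip avoids $010$. Hence the first loop is always preceded by the third or fourth, and the fourth is always followed by the first. Joining the first loop to its predecessor gives the five blocks. The letter of $v$ preceding a block is always $2$, so each block determines its tiles in all four rows.

*Height 5.* By (R3), $v$ avoids $11$ and $323$. This excludes $e_6$, $e_7$, $e_8$ and $e_1e_5$. The remaining loops at state $1$ are
$$e_4e_5=100|312,\quad e_9e_1e_2=00011|31212,\quad e_3e_1e_2=111|212,\quad e_4e_2=11|32.$$
The last must be followed by the third, and together they give $11111|32212$. We obtain the first three rows of $d,D,u,U$, respectively.

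All four top words end in $12$. Moving the cuts of $v$ two units to the left gives the words $123$, $12312$, $122$, $12322$. In (R3), a bottom letter $1$ always starts a loop. So these words determine the tiles of the fourth row above them, and the tops are $111$, $11111$, $121$, $11123$. Each of these starts with $1$. Moving the cuts one unit back to the right, (R2) determines the tiles of the fifth row, and the tops are $000$, $00000$, $110$, $00111$.

Finally, the bottom of a strip of height $4$ contains $000$ and avoids $1111$. If the top of such a strip avoids $1111$, it is a concatenation of copies of $11001$, and so avoids $000$. Two such strips therefore cannot be adjacent. ∎

## 3. Layers and their recursion

Let $F_0=2$, $F_1=3$ and $F_{n+2}=F_{n+1}+F_n$. Fix $n\ge 0$ and write $p=F_n$, $q=F_{n+1}$.

A *layer of level $n$* is a partition of the real line into labelled intervals $[a,b)$ with integer endpoints, called *blocks*. Blocks carry lower and upper *marks*. Each mark has a position and a kind, short or long, as follows.

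| Letter | Length | Lower mark | Upper mark |
|---|---|---|---|
| $d$ | $p$ | short, at $a$ | none |
| $D$ | $q$ | long, at $a$ | none |
| $u$ | $p$ | none | short, at $b$ |
| $U$ | $q$ | none | long, at $b$ |
| $\omega$ (allowed only if $n\ge2$) | $2p$ | short, at $a+(q-p)$ | short, at $b-(q-p)$ |

A layer *fits on* another if its lower marks equal the upper marks of the other, in position and kind. These definitions are invariant under the *half-turn*, which reverses left and right, exchanges upper and lower, and exchanges $d\leftrightarrow u$ and $D\leftrightarrow U$.

A *stack of stage $n$* is a bi-infinite sequence of layers, each fitting on the previous one, in which every second layer has level $n+1$ and each of the others has level $n$ or $n+2$.

**Lemma 5.** *Read the strips of heights $5$ and $4$ in a tiling as layers of levels $1$ and $2$. Insert a suitable layer of level $0$ between adjacent strips of height $5$. After horizontal translations of the layers, the result is a stack of stage $0$. The relative translation of two adjacent layers depends only on their levels.*

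*Proof.* In the table of Lemma 4, call the following runs *pieces*:

- in height $5$, the run of $0$s in a bottom word and the run of $1$s in a top word;
- in height $4$, the run of $1$s in a bottom word and the run of $0$s in a top word.

A piece has length $2$ (short) or $3$ (long). Locate a piece of $0$s by its right endpoint and a piece of $1$s by its left endpoint. Take the interval of a block to be that of its bottom word.

By inspection, pieces correspond bijectively to marks, with the same kinds. A lower mark at $m$ corresponds to a bottom piece at $m+3$. An upper mark at $m$ corresponds to a top piece at $m-4$ in height $5$, and at $m-1$ in height $4$.

Consider the line between two strips of different heights. The pieces from the strip of height $4$ are all the maximal runs of one colour, and the pieces from the other strip partition these same runs. A run of length at most $3$ cannot be split into two pieces. So the two sets of pieces coincide, and the layers fit after a fixed translation.

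The line between two strips of height $5$ is partitioned into the pieces $11$, $111$ of the lower strip and the pieces $00$, $000$ of the upper strip. Label them $d,D,u,U$, respectively. This is the required layer of level $0$. Since strips of height $4$ are never adjacent, the levels alternate as required. ∎

**Lemma 6.** *Let $M$ be a layer of level $n$, and let $L,L'$ be layers of level $n+1$. Suppose that $M$ fits on $L$ and $L'$ fits on $M$. Then none of the three contains $\omega$. They can be cut at common points into the following columns.*

$$
\begin{array}{c|ccccc}
\text{name}& d&D&u&U&\omega\\ \hline
\text{upper word }(L')&Dd&DdD&Du&DdU&DduD\\
\text{middle word }(M)&DuU&DuUdU&DdU&DuDdU&DuDUdU\\
\text{lower word }(L)&dU&DuU&uU&UuU&UduU
\end{array}\tag{1}
$$

*With these names, the columns form a layer of level $n+3$. Its lower marks are those of $L$, and its upper marks are those of $L'$.*

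*Proof.* Put $p=F_n$ and $q=F_{n+1}$. We have $p<q<2p$ for all $n$. Also $3p<2q$ for $n\ge1$, and $3q<5p$ for $n\ge2$.

A *gap* is the distance between consecutive marks $m<m'$ on the interface between $L$ and $M$. Computed in $L$, a gap has the form
$$\alpha+iq+j(p+q)+\beta,\qquad i,j\in\mathbb Z_{\ge0}. \tag{2}$$
Here $\alpha=p$ if $m$ comes from an $\omega$ of $L$, and $\alpha=0$ otherwise. The term $\beta$ is $q$, $p+q$ or $2q-p$ according as $m'$ comes from $u$, $U$ or $\omega$.

*Step 1: runs in $M$.* Every gap is at least $q$, and it is at least $p+q$ if $m'$ is long. Hence $M$ avoids $dd$, $dD$ and $DD$. Its maximal factors over $\{d,D\}$ are therefore among $d$, $D$, $Dd$. By the half-turn, those over $\{u,U\}$ are among $u$, $U$, $uU$.

*Step 2: $M$ has no $\omega$.* We may assume $n\geq2$. The values of (2) below $p+2q$ are the underlined terms in the chain
$$3p-q<\underline{q}<2p<\underline{2q-p}<4p-q<\underline{p+q}<3p<\underline{2q}<\underline{2p+q}<\underline{3q-p}<4p<p+2q.$$

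The lower mark of an $\omega$ in $M$ is at distance $3p-q$ from the right end of its block. If the next letter were $d$, $D$ or $\omega$, there would be a gap $3p-q$ or $2p$, which is impossible. So every $\omega$ is followed by $u$ or $U$. By the half-turn, every $\omega$ is preceded by $d$ or $D$.

An $\omega$ must therefore be followed by $u$, $U$ or $uU$, and then by $d$ or $D$. This gives a gap $4p-q$, $3p$ or $4p$, all of which are impossible.

*Step 3: $L$ and $L'$ have no $\omega$.* The marks on the interface now form a bi-infinite sequence. The possible words of $M$ between consecutive marks, in strictly increasing order of length, are:

$$
\begin{array}{c|cccccc}
\text{word}&D&du&dU\text{ or }Du&DU&duU&DuU\\ \hline
\text{gap}&q&2p&p+q&2q&2p+q&p+2q
\end{array}\tag{3}
$$

Suppose that $m'$ comes from an $\omega$ of $L$, so that $n\geq1$. The gap ending at $m'$ is at most $p+2q$. By (2), it is $2q-p$, or $3q-p$, or $2q$ with $m$ also coming from an $\omega$.

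The first value lies strictly between $2p$ and $p+q$. The second lies strictly between $2p+q$ and $p+2q$. So neither occurs in (3). In the third case $m$ is short, whereas in (3) a gap $2q$ starts at a long mark. Thus $L$ has no $\omega$, and by the half-turn neither has $L'$.

*Step 4: the columns.* Between consecutive marks, $L$ now reads a possibly empty word over $\{d,D\}$, followed by $u$ or $U$ according to the kind of $m'$. The words of this form of length at most $p+2q$ are $u$, $U$, $du$, $dU$, $Du$. Their lengths are $q$, $p+q$, $2q$, $p+2q$, $p+2q$.

Compare these with (3). The factors of $M$ from one letter in $\{d,D\}$ to the next, both included, must be as follows:

$$
\begin{array}{c|cccccc}
\text{factor of }M&Dd&dUD&DuD&DUd&DuUD&DuUd\\ \hline
L\text{ between the two marks}&u&U&U&du&dU&Du
\end{array}\tag{4}
$$

By the half-turn, the factors of $M$ from one letter in $\{u,U\}$ to the next are among
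$$uU,\quad UDu,\quad UdU,\quad uDU,\quad UDdU,\quad uDdU. \tag{5}$$

So every $d$ is followed by $UD$, and every $u$ is preceded by $UD$. Each factor in (4) contains $d$ or $u$, so $UD$ occurs with bounded gaps. Cut $M$ in the middle of every $UD$.

By (5), the word after a cut starts with $DdU$ or $Du$. In the first case the next cut follows at once. In the second case, (4) shows that it starts with $DuUD$, $DuUd$ or $DuD$. The first two give the words $DuU$ and $DuUdU$ between cuts. By (5), the third continues as $DuDdU$ or $DuDU$, and by (4) these give the words $DuDdU$ and $DuDUdU$. We have found the five middle words of (1).

The lower words are read off from (4), and the upper words follow by the half-turn. The columns $d,u$ have length $p+2q=F_{n+3}$. The columns $D,U$ have length $2p+3q=F_{n+4}$. Their outer marks are at the required endpoints and have the required kinds. The column $\omega$ has length $2F_{n+3}$. Its outer marks are short, and lie at distance $p+q=F_{n+4}-F_{n+3}$ from its left end (lower mark) and its right end (upper mark). ∎

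**Lemma 7.** *A stack of stage $n$ has no three consecutive layers of levels $n,n+1,n$. Merging each layer of level $n$ with its two neighbours gives a stack of stage $n+1$. Every stack of stage $n$ contains a layer of level $n$.*

*Proof.* A layer between two layers of level $n$ would be a concatenation of upper words of (1), and also a concatenation of lower words. In the first case, every $d$ is preceded by $D$ and every $u$ is followed by $D$. In the second, every $d$ is preceded by $U$ and every $u$ is followed by $U$. Since each of these words contains $d$ or $u$, this is impossible.

So the triples to be merged are disjoint. After merging, layers of level $n+2$ alternate with layers of level $n+1$ or $n+3$. They fit by Lemma 6.

A stack of stage $n$ without level $n$ would be a stack of stage $n+1$ containing consecutive levels $n+1,n+2,n+1$. This contradicts the first assertion. ∎

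Every tiling thus has a stack of each stage. We record two consequences.

- Every layer is eventually merged, since the levels at stage $n$ are at least $n$. By Lemma 6, **the letter $\omega$ never occurs**. Only the first four columns of (1) are used.
- Every tiling has a middle layer of each level. So **every tiling contains the factor $UD$ at every level**.

## 4. Patterns that occur in every tiling

A *fragment* is a finite set of blocks in consecutive layers of a stack of stage $0$. We record the levels of these layers, the letters of the blocks and their relative positions. By Lemmas 4 and 5, a fragment determines its patch of tiles up to translation.

Call a fragment *universal* if it occurs in the stage-$0$ stack of every tiling. Since $X\subset\Omega$ is nonempty, the patch of a universal fragment occurs in $X$.

By repeated use of (1), a block of any level unfolds into a rectangular fragment that depends only on its level and letter. At level $\ell$, this rectangle has width at least $F_\ell$ and spans $h_\ell$ layers, where
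$$h_0=h_1=h_2=1,\qquad h_{\ell+3}=2h_{\ell+1}+h_\ell.$$
Both dimensions tend to infinity with $\ell$.

**Lemma 8.** *In any tiling, two consecutive blocks in a layer of level $\ell\ge1$ form a universal fragment.*

*Proof.* The layer is eventually merged, so it is a concatenation of upper words, of middle words, or of lower words from the first four columns of (1). It therefore avoids $dd$, $uu$, $du$, $ud$ and $DU$.

Every tiling contains $UD$ at level $\ell$, and contains both $D$ and $U$ at levels $\ell+2$ and $\ell+3$. The other ten two-letter words then occur at level $\ell$ as follows:

- $Du,uU,Ud,dU$ occur in the middle word of a $D$ of level $\ell+3$;
- $uD,Dd$ occur in the middle word of a $U$ of level $\ell+3$;
- $dD,DD$ come from the upper word $DdD$ of a $D$ of level $\ell+2$, since the next upper word starts with $D$;
- $Uu,UU$ come from the lower word $UuU$ of a $U$ of level $\ell+2$, since the previous lower word ends with $U$. ∎

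**Lemma 9.** *Suppose that, at some stage in a tiling, a layer of level $\ell\geq3$ lies directly on a layer of level $\ell+1$. Let $m$ be a mark on their interface. Then $m$ is the common endpoint of two blocks of level $\ell-2$ just above the interface and two blocks of level $\ell-1$ just below it. These four blocks form a universal fragment.*

*Proof.* The lowest of the three constituents of the upper layer is a concatenation of $dU$, $DuU$, $uU$, $UuU$. Each of these words ends in $U$, and the letters $d,D$ occur only at the start of a word. So the blocks meeting at $m$ above the interface read $Ud$ if $m$ is short, and $UD$ if $m$ is long. By the half-turn, those below it read $uD$ or $UD$, respectively.

The fragment thus depends only on $\ell$ and on the kind of $m$. Every tiling has such an interface with marks of both kinds, namely the one under the middle word $DuUdU$ of a $D$ of level $\ell+3$. ∎

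**Proposition 10.** *Every $x\in\Omega\setminus X$ has a line of constant colour $1$ such that $x$ agrees below it with an element of $X$, and above it with an element of $X$.*

*Proof.* Call an interface of the stage-$0$ stack of $x$ *permanent* if it separates two layers at every stage. There is at most one, because $h_\ell\to\infty$.

Consider a fragment of $x$ that does not cross a permanent interface. For large $n$, it lies in one layer of stage $n$. Since $F_n\to\infty$, it eventually lies within two consecutive blocks. By Lemma 8, it is universal. As $x\notin X$, some finite pattern of $x$ does not occur in $X$. So there is a permanent interface $I$.

The two layers adjacent to $I$ are never middle layers of a merger. Hence at stage $0$ their levels are $1$ and $2$ in some order, and $I$ is the line between two strips. Their levels always differ by $1$ and tend to infinity. At each step at most one of the two levels changes, and it increases by $2$. So their order reverses at each change. In particular, for infinitely many $\ell$, there is a stage with level $\ell$ above $I$ and level $\ell+1$ below it.

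Suppose that $I$ carries a mark $m$. Lemma 9 gives universal fragments extending arbitrarily far from $m$ in all directions. Then every finite pattern of $x$ occurs in $X$, a contradiction.

So $I$ has no marks. The corresponding line has no pieces, and is therefore constantly $0$ or constantly $1$. All finite patterns on either side of it occur in $X$. By compactness, each side extends to an element of $X$.

If the colour is $1$, we are done. If it is $0$, the row below the line is constantly $t_6$ in $x$ and in both extensions, because $t_6$ is the only tile with top $0$. We then use the bottom line of that row, which has colour $1$. ∎

## 5. The classification

We use the following features of Labbé's partition, as drawn in [L1, Example 1 and Appendix].

**(P1)** All vertices lie in $\mathbb Z[\varphi]^2$. Edges are horizontal, vertical, or of slope $\varphi$ or $\varphi^2$. Horizontal edges lie at heights $0$ and $1$ modulo $\varphi+3$.

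**(P2)** Let $[a,b]$ range over $[0,\varphi-1]$, $[\varphi-1,1]$, $[1,\varphi]$. Each of $P_0,P_1,P_6$ is a union of three open triangles in $\mathbb T$, with vertices
$$P_0:\ (a,0),(b,0),(b,1);\qquad P_1:\ (a,0),(b,1),(a,1);\qquad P_6:\ (a,0),(b,0),(a,-1).$$

The four edge directions cut the plane into eight open sectors, and $c(z,v)$ depends only on $z$ and the sector of $v$.

The set $X$ consists exactly of the tilings $c(z,v)$, and $f(c(z,v))=z$. Indeed, each finite part of $c(z,v)$ is shared by the codings of suitable points arbitrarily close to $z$. Conversely, suppose that the codings of points $z_r$ converge. After a small perturbation and passage to a subsequence, $z_r$ converges to a point $z$ from within one sector. The limit of the codings is then $c(z,v)$ for $v$ in that sector.

**Lemma 11.**

*(a) The tilings $c_\xi^\pm$ are well defined. They are exactly the elements of $X$ whose line $0$ has constant colour $1$, and they have no other such line.*

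*(b) Rows $0$ and $1$ are constantly $t_0$ and $t_9$ in $c_\xi^+$, and constantly $t_6$ and $t_1$ in $c_\xi^-$. These two tilings agree in all other rows.*

*(c) The rows $<0$ of $c_\xi^+$ determine $\xi$, and so do the rows $\geq2$.*

*Proof.* (a) The tiles with bottom $1$ are $t_0,t_2,t_5,t_6$, and none has right colour $3$. So a row with constant bottom $1$ is constantly $t_0$ or constantly $t_6$.

Suppose this holds for row $k$ of $c(z,v)$. The points $z+(m,k)$ are dense in a horizontal circle, so that circle lies in $\overline{P_0}$ or in $\overline{P_6}$. By (P2), $z_2+k\equiv0\pmod{\varphi+3}$. There is thus at most one such $k$, and $k=0$ forces $z=(s,0)$ for some $s$.

Let $z=(s,0)$. If $s\notin\mathbb Z[\varphi]$, the orbit of $z$ meets no nonhorizontal edge. This follows from (P1), since $\varphi$ is a unit of $\mathbb Z[\varphi]$. So $c(z,v)$ depends only on the sign of $v_2$. In particular, $c_\xi^\pm$ is well defined.

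If $s\in\mathbb Z[\varphi]=\mathbb Z+\varphi\mathbb Z$, some point $z+(m,0)$ is the origin of $\mathbb T$. By (P2), the sectors at the origin belonging to $P_0\cup P_6$ are exactly the four containing the vectors $(\pm1,\pm1)$. So in both cases, a tiling in $X$ whose line $0$ has constant colour $1$ is some $c_\xi^\pm$.

Conversely, the slanted sides in (P2) have slope greater than $1$. So for every $s$ and $\varepsilon$ and all small $\delta>0$, we have $(s+\varepsilon\delta,\delta)\in P_0$ and $(s+\varepsilon\delta,-\delta)\in P_6$.

(b) The last sentence gives row $0$, which forces row $1$. The vectors $(\varepsilon,1)$ and $(\varepsilon,-1)$ lie in adjacent sectors separated by a horizontal ray. By (P1), the orbit of $(s,0)$ meets horizontal edges only in rows $0$ and $1$. So the other rows agree.

(c) There are integers $k<0$, and integers $k\ge2$, congruent modulo $\varphi+3$ to some $y\in(0,1)$. Row $k$ then codes an orbit of the rotation by $1$ on $\mathbb R/\varphi\mathbb Z$, starting at $s$ plus an integer that depends only on $k$. By (P2), it has $t_1$ on the three arcs $(a,a+y(b-a))$ and $t_0$ on the arcs between them.

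Exactly one of these three arcs is shortest, so no nontrivial rotation preserves their union. Since the orbit is dense, the row determines $s$. If $s\in\mathbb Z[\varphi]$, the orbit passes through $(0,y)$. The tile there is $t_1$ for $\varepsilon=1$ and $t_0$ for $\varepsilon=-1$. So the row determines $\xi$. ∎

**Proof of Theorem 1.** By Lemma 11(a), line $k$ is the only line of constant colour $1$ in $G_k(\xi,\xi';i,j)$. So the configuration determines $k$, and hence $i$ and $j$. By Lemma 11(c), it also determines $\xi$ and $\xi'$.

All four bands $(t_i,t_j)$ have bottom colour $1$ and top colour $2$. Thus the configurations with $(i,j)=(0,9)$ or $(6,1)$ lie in $\Omega$, and the others lie in $\Omega'\setminus\Omega$.

(a) By Proposition 10 and Lemma 11, every element of $\Omega\setminus X$ is some $G_k(\xi,\xi';i,j)$ with $(i,j)=(0,9)$ or $(6,1)$. If $\xi=\xi'$, such a tiling is a translate of $c_\xi^\pm$ and lies in $X$. Conversely, if it lies in $X$, then Lemma 11(a) shows that it is the translate by $k$ rows of some $c_\zeta^\pm$. Lemma 11(c) then gives $\xi=\zeta=\xi'$.

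In particular, every tiling in $\Omega$ has at most one line of constant colour $1$, and a tiling with such a line is one of the $G_k$.

(b) A *mismatch* in $x\in\Omega'$ is a $t_0$ directly below a $t_1$, or a $t_6$ directly below a $t_9$. Thus $x\in\Omega$ exactly when $x$ has no mismatch. Call a line *bad* if it has a mismatch, and *complete* if it has one at every position.

A mismatch of the first type lies between two S-rows. The only possible vertical pair there is $t_0$ below $t_1$, so its line is complete.

A mismatch of the second type propagates to the right. Indeed, the next lower tile is $t_6$ or $t_7$, and the next upper tile is $t_8$, $t_9$ or $t_{10}$. Among these, only $t_6$ and $t_9$ match vertically.

First suppose that $x\in\Omega'\setminus\Omega$ and that all its bad lines are complete. The two-row bands around these lines are disjoint. Replacing each band by $(t_0,t_9)$ gives a tiling in $\Omega$, with a line of constant colour $1$ under each band. By the conclusion of (a), there is exactly one band, and $x$ has the claimed form.

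If that band is $(t_6,t_9)$, then $x$ has seven consecutive N-rows. This is because the new row of $t_0$s has at least three N-rows on each side, by Lemma 3.

Now let $x\in\Omega'\setminus\Omega$ be arbitrary. Let $x^R$ and $x^L$ be limit points of its horizontal translates, looking far to the right and far to the left respectively. Both have the same sequence of row types as $x$. The bad lines of $x^R$ are at the same heights as those of $x$, and they are all complete. So $x$ has exactly one bad line.

Suppose that this line is not complete. Then it is of the second type, so $x^R$ has seven consecutive N-rows, and hence so has $x^L$. But $x^L$ has no mismatch and lies in $\Omega$. This contradicts Lemma 3. So the bad line is complete, and $x$ has the claimed form. ∎

## 6. Proof of Theorem 2

(a) By Theorem 1, every $x\in Y$ agrees on a half-plane with an element of $X$. So its orbit closure meets $X$, and therefore contains $X$. Thus $X$ is the only minimal subshift.

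Let $E_k\subset Y$ be the closed set of tilings whose line $k$ has constant colour $1$. By Theorem 1 and Lemma 11(a), these sets are pairwise disjoint and cover $Y\setminus X$. They are translates of one another, so each is null for every invariant probability measure.

Every such measure is therefore carried by $X$. Theorem A now gives unique ergodicity and the isomorphism. The unique measure is the image of Haar measure under the coding map. Uniform convergence of ergodic averages in uniquely ergodic systems gives the stated frequencies.

(b) Two configurations that agree on a half-plane have simultaneous translates arbitrarily close to each other. They therefore have the same image in every equicontinuous factor.

For $x\in Y$, choose $x'\in X$ agreeing with $x$ on some upper or lower half-plane. Let $\pi(x)\in\mathbb R/(\varphi+3)\mathbb Z$ be the second coordinate of $f(x')$. By the preceding remark, all upper choices give the same value, and so do all lower choices. The two values agree for $x\in X$, and both equal $-k$ for $x=G_k(\xi,\xi';i,j)$. So $\pi$ is well defined. It is equivariant and onto.

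To prove continuity, let $x_r\to x$. By Theorem 1, we can choose $x_r'\in X$ agreeing with $x_r$ on all rows $\ge2$ or on all rows $<0$. Every subsequence has a further subsequence along which the same alternative holds and $x_r'$ converges to some $x'\in X$. Then $x'$ agrees with $x$ on that half-plane. Continuity of $f$ gives $\pi(x_r)\to\pi(x)$ along this subsequence. Hence $\pi$ is continuous.

Finally, let $g$ be any equicontinuous factor map of $Y$. By Theorem A, $g|_X=\psi\circ f$ for a continuous equivariant map $\psi$ on $\mathbb T$. For $\xi=(s,\varepsilon)$ and $\xi'=(s',\varepsilon')$, the half-plane remark gives
$$\psi(s,0)=g(c_\xi^+)=g\big(G_0(\xi,\xi';0,9)\big)=g(c_{\xi'}^+)=\psi(s',0).$$
By equivariance, $\psi$ is constant on each horizontal circle of integer height. These heights are dense modulo $\varphi+3$, so $\psi$ depends only on the second coordinate. Since $g(x)=g(x')=\psi(f(x'))$, the map $g$ factors through $\pi$. ∎
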